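\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{criterion}{Criterion}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Kl}{\mathcal{K}l}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lift}{\overline{\Sigma}}
\newcommand{\cpov}{\omega\text{-}\mathbf{Cpo}^{\vee}}

\title{Congruence of Weak Bisimilarity by Repeated Squaring}
\author{Claude}
\date{Autonomous unpublished manuscript}

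\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Tsampas, Williams, Nuyts, Devriese
  and Piessens that continuity, unitality and observability of a GSOS law make
  its weak semantics compositional. When saturation is computed by repeated
  squaring, the three criteria match the first step, the later steps and the
  limit of the computation. The theorem then follows from three equalities.
  We also show that the one fact about saturation on which both proofs rely is
  necessary for the theorem.
\end{abstract}

\section{Introduction}

A behavioral equivalence supports modular reasoning only if it is a
\emph{congruence}, so that a subprogram can be exchanged for an equivalent one
in any context. For strong bisimilarity, the \emph{mathematical operational
semantics} of Turi and Plotkin~\cite{TP} guarantees this for every language
given by a GSOS law. Weak bisimilarity is more delicate, since a rule may
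detect the internal steps that the equivalence is meant to ignore.

Tsampas, Williams, Nuyts, Devriese and Piessens~\cite{TWNDP} found three
conditions on a GSOS law that prevent this: \emph{continuity},
\emph{unitality} and \emph{observability}. Their main theorem states that,
under these conditions, the map from programs to weak behaviors is a
homomorphism of algebras. Their proof has two parts. An induction over the
powers $(\eta\vee f)^n$ shows that saturating the transitions $f$ of subterms
does not alter the weak transitions of contexts. A sequence of diagrams then
establishes an equation on the final coalgebra, which is transported to
programs.

In this note we simplify both parts. Observability is a statement about
squares, so we reach the saturation of $f$ along the chain
\[
  f\;\le\;\eta\vee f\;\le\;(\eta\vee f)^2\;\le\;(\eta\vee f)^4\;\le\;
  (\eta\vee f)^8\;\le\;\cdots .
\]
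Unitality is exactly the bound needed for the first step, observability is
the bound needed for each later step, and continuity handles the limit. No
auxiliary estimates remain. For the second part we work directly with
programs: the two sides of the required equation are the weak behaviors of two
coalgebras, and the first part says that these have the same saturation.

\paragraph*{Related work}
The theorem, the criteria, the identity in Proposition~\ref{prop:key} and the
plan of combining that identity with finality are due to Tsampas et
al.~\cite[\S3]{TWNDP}. Theirs is the closest argument, and the only earlier
one from the three criteria that we know of. We use none of their results.
The treatment of weak bisimulation by saturation in a Kleisli category is due
to Brengos~\cite{B} and was developed further with Miculan and
Peressotti~\cite{BMP}. Repeated squaring is a classical way of computing
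transitive closures; see for instance~\cite{FM}.

Another approach to weak congruence goes through the \emph{lax models} of
Bonchi et al.~\cite{BPPR}. It was extended by Urbat et al.~\cite{UTGMS} and
applied to stateful languages by Goncharov et al.~\cite{GMSTU}. These results
use relation liftings and take laxness of the saturated model as a hypothesis.
In~\cite{TWNDP}, laxness is itself derived from the identity of
Proposition~\ref{prop:key}, so this route does not bypass the first part of
the proof.

\paragraph*{Paper outline}
Section~\ref{sec:prelim} sets up GSOS laws, saturation and weak behavior.
Section~\ref{sec:main} recalls the criteria and proves the main theorem
(Theorem~\ref{thm:main}). Appendix~\ref{app:inv}, on which the proof does not
depend, shows that a background fact used both here and in~\cite{TWNDP} cannot
be dispensed with.

\section{Preliminaries}\label{sec:prelim}

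Throughout, $\C$ is a category with finite products and
$\langle T,\eta,\mu\rangle$ is a monad on $\C$ whose functor has a final
coalgebra $z:Z\to TZ$. Given coalgebras $f:X\to TX$ and $k:Y\to TY$, we write
$u:f\to k$ when $u:X\to Y$ is a homomorphism, i.e.\ $Tu\circ f=k\circ u$. The
unique homomorphism $f\to z$ is denoted by $f^{!}$.

\subsection{GSOS laws and their models}

The syntax is an endofunctor $\Sigma$ on $\C$ with free monad $\Sigma^*$ and
universal natural transformation $\theta:\Sigma\Rightarrow\Sigma^*$. An
algebra $a:\Sigma X\to X$ extends to an Eilenberg--Moore algebra
$a^{\#}:\Sigma^*X\to X$ with $a^{\#}\circ\theta_X=a$.

A \emph{GSOS law} is a natural transformation
$\rho:\Sigma(\Id\times T)\Rightarrow T\Sigma^*$. As usual, we identify it with
its inductive extension $\lambda:\Sigma^*(\Id\times T)\Rightarrow T\Sigma^*$.
Following~\cite{TWNDP}, for $f:X\to TX$ we write
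\[
  \lift f\triangleq\lambda_X\circ\Sigma^*\langle\id,f\rangle:
  \Sigma^*X\to T\Sigma^*X .
\]
This coalgebra describes the transitions of terms whose variables behave
according to $f$. A homomorphism $u:f\to k$ satisfies
$\langle\id,k\rangle\circ u=(u\times Tu)\circ\langle\id,f\rangle$, so
naturality of $\lambda$ gives
\begin{equation}\label{eq:lift}
  u:f\to k\quad\Longrightarrow\quad\Sigma^*u:\lift f\to\lift k .
\end{equation}

\begin{definition}[\cite{TP}]
  A \emph{$\lambda$-bialgebra} $(a,h)$ consists of an algebra
  $a:\Sigma X\to X$ and a coalgebra $h:X\to TX$ such that
  $a^{\#}:\lift h\to h$ is a homomorphism.
\end{definition}

The final coalgebra extends uniquely to a bialgebra $(g,z)$, the
\emph{denotational model}. An initial algebra $a:\Sigma A\to A$ extends
uniquely to a bialgebra $(a,h)$, the \emph{operational model}~\cite{TP,K}. We
need these facts only to name the objects in the theorem.

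\subsection{Order-enrichment and saturation}

We write $\diamond$ for composition in the Kleisli category $\Kl(T)$, whose
identities are the units $\eta$. As in~\cite{TWNDP}, we assume that $T$ is
\emph{$\cpov$-enriched}:
\begin{itemize}
\item the hom-sets of $\Kl(T)$ are posets with finite joins and with suprema
  of ascending $\omega$-chains;
\item $\diamond$ preserves suprema of ascending $\omega$-chains in each
  argument, and hence is monotone;
\item $i\diamond(f\vee k)=(i\diamond f)\vee(i\diamond k)$ for all composable
  morphisms.
\end{itemize}
A coalgebra $c$ is a \emph{closure} if $\eta\le c$ and $c\diamond c\le c$. The
\emph{saturation} $f^*$ of $f$, also called its rt-closure or free monad, is
the least closure above $f$. We compute it along the \emph{squaring chain}
\[
  f_0\triangleq f,\qquad f_1\triangleq\eta\vee f,\qquad
  f_{n+1}\triangleq f_n\diamond f_n\quad(n\ge1).
\]

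\begin{lemma}\label{lem:chain}
  The squaring chain is ascending, and $f^*=\bigvee_n f_n$.
\end{lemma}
\begin{proof}
  We have $f_0\le f_1$ and $\eta\le f_1$, and $\eta\le f_n$ implies
  $f_n\le f_n\diamond f_n$. So the chain ascends, and its supremum $s$ lies
  above $\eta$ and $f$. Each $f_m\diamond f_n$ lies below a later member of
  the chain, so $s\diamond s=\bigvee_m\bigvee_n f_m\diamond f_n\le s$. Finally,
  a closure above $f$ lies above every $f_n$, by induction.
\end{proof}

\begin{example}
  For labelled transition systems,
  $T=\mathcal{P}_c(\Delta_\tau\times\Id)$, where $\mathcal{P}_c$ is the
  countable powerset and $\Delta_\tau$ is a set of labels containing the
  internal action $\tau$. The unit is a $\tau$-loop, and $\diamond$
  concatenates two steps of which at most one is visible~\cite{B}. For
  $n\ge1$, $f_n$ records the paths of length at most $2^{n-1}$ with at most
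  one visible label. Thus $f^*$ is the usual weak transition relation.
\end{example}

\subsection{Weak behavior}

The \emph{weak behavior} of $f:X\to TX$ is the map
$f^\dagger\triangleq(f^*)^{!}:X\to Z$. The framework of~\cite{TWNDP} includes
the fact that $f^\dagger=z^\dagger\circ f^{!}$ for every coalgebra $f$. We use
it in the form
\begin{equation}\label{eq:inv}
  u:f\to k\quad\Longrightarrow\quad k^\dagger\circ u=f^\dagger
  \tag{Inv}
\end{equation}
and say that \emph{weak behavior is invariant}. The two forms are equivalent:
take $u=f^{!}$ in one direction and use $k^{!}\circ u=f^{!}$ in the other.
Invariance concerns $T$ alone and has nothing to do with the language. It
holds whenever joins are computed pointwise, as in the example above and in
both running examples of~\cite{TWNDP}.

\begin{lemma}\label{lem:inv}
  If $(f\vee k)\circ u=(f\circ u)\vee(k\circ u)$ for all $f,k:Y\to TW$ and
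  $u:X\to Y$ in $\C$, then \eqref{eq:inv} holds.
\end{lemma}
\begin{proof}
  Let $u:f\to k$ and put $v=\eta\circ u$, so that $v\diamond f=k\diamond v$.
  Both $v\diamond-$ and $-\diamond v=-\circ u$ preserve binary joins, hence
  $v\diamond f_1=k_1\diamond v$. This equation passes to squares and to
  suprema, so $u:f^*\to k^*$ by Lemma~\ref{lem:chain}. Then $k^\dagger\circ u$
  is a homomorphism $f^*\to z$ and therefore equals $f^\dagger$.
\end{proof}

\begin{remark}\label{rem:inv}
  We list \eqref{eq:inv} as a hypothesis of the main theorem, although it is
  not listed in~\cite{TWNDP}. There it is quoted in the preliminaries from
  Brengos~\cite{B}, whose axioms make saturation compatible with morphisms of
  $\C$, and the proof uses both \eqref{eq:inv} and the fact that saturation
  preserves homomorphisms. So we assume nothing beyond what the original
  proof uses. The enrichment axioms alone do not imply \eqref{eq:inv}, and
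  without it the theorem is false (Appendix~\ref{app:inv}).
\end{remark}

\section{Compositionality of weak behavior}\label{sec:main}

\subsection{The criteria}

The three criteria of~\cite[\S3.1]{TWNDP} are the following conditions on
$\lambda$, required for every object $X$.

\begin{criterion}[Continuity]
  $\lift\bigl(\bigvee_n k_n\bigr)=\bigvee_n\lift k_n$ for every ascending
  chain $k_0\le k_1\le\cdots:X\to TX$.
\end{criterion}

\begin{criterion}[Unitality]
  $\lift(\eta\vee f)\le(\lift f)^*$ for every $f:X\to TX$.
\end{criterion}

\begin{criterion}[Observability]
  $\lift(f\diamond f)\le(\lift f)^*$ for every $f:X\to TX$.
\end{criterion}

\subsection{From squares to an algebra}

We first show that saturating the variables adds no weak transitions to terms.

\begin{proposition}\label{prop:key}
  If $\lambda$ satisfies the three criteria, then
  $(\lift(f^*))^*=(\lift f)^*$ for every $f:X\to TX$.
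\end{proposition}
\begin{proof}
  Along the squaring chain of $f$ we have
  \[
    \lift f_{n+1}\le(\lift f_n)^* ,
  \]
  by unitality for $n=0$ and by observability for $n\ge1$. So a closure lies
  above $\lift f=\lift f_0$ if and only if it lies above every $\lift f_n$. By
  continuity and Lemma~\ref{lem:chain}, $\bigvee_n\lift f_n=\lift(f^*)$. Hence
  the same closures lie above $\lift f$ and above $\lift(f^*)$, and so the
  least ones agree.
\end{proof}

The main theorem of~\cite[\S3.2]{TWNDP} is the following statement for the
operational model. Initiality plays no role, so we state it for all
bialgebras.

\begin{theorem}[Main theorem]\label{thm:main}
  Let $T$ be an $\cpov$-enriched monad for which weak behavior is invariant.
  Let $\lambda$ be a GSOS law of $\Sigma$ over $T$ that satisfies the three
  criteria, with denotational model $(g,z)$. Then for every
  $\lambda$-bialgebra $(a,h)$, the map $h^\dagger$ is a $\Sigma$-algebra
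  homomorphism from $a$ to $z^\dagger\circ g$:
  \[
    h^\dagger\circ a=z^\dagger\circ g\circ\Sigma h^\dagger .
  \]
\end{theorem}
\begin{proof}
  The two bialgebras, together with \eqref{eq:lift} for $h^\dagger:h^*\to z$,
  provide homomorphisms
  \[
    \lift h\xrightarrow{\;a^{\#}\;}h
    \qquad\text{and}\qquad
    \lift(h^*)\xrightarrow{\;\Sigma^*h^\dagger\;}\lift z
    \xrightarrow{\;g^{\#}\;}z .
  \]
  Their domains have the same saturation by Proposition~\ref{prop:key}, and
  thus the same weak behavior. Applying \eqref{eq:inv} to each gives
  \[
    h^\dagger\circ a^{\#}
    \;=\;(\lift h)^\dagger
    \;=\;(\lift(h^*))^\dagger
    \;=\;z^\dagger\circ g^{\#}\circ\Sigma^*h^\dagger .
  \]
  Precomposing with the natural transformation $\theta$ yields the claim.
\end{proof}

A \emph{weak bisimulation} for $h$ is a relation whose projections are
homomorphisms from some coalgebra to $h^*$, and \emph{weak bisimilarity} is
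the greatest one. A relation $r_1,r_2:R\to X$ is a \emph{congruence} for $a$
if the pair $a\circ\Sigma r_1,\,a\circ\Sigma r_2$ factors through it.

\begin{corollary}
  In the setting of Theorem~\ref{thm:main}, suppose that $h^\dagger$ has a
  kernel pair and that $T$ preserves weak pullbacks. Then weak bisimilarity
  for $h$ exists and is a congruence for $a$.
\end{corollary}
\begin{proof}
  Let $r_1,r_2:R\to X$ be the kernel pair. By the theorem,
  $h^\dagger\circ a\circ\Sigma r_i=z^\dagger\circ g\circ\Sigma(h^\dagger\circ r_i)$
  does not depend on $i$, so $R$ is a congruence. That $R$ is weak
  bisimilarity is standard. The maps $h^*\circ r_i$ agree after $Th^\dagger$
  and so factor through the weak pullback $TR$, which makes $R$ a weak
  bisimulation. By finality, $h^\dagger$ equalizes the projections of any
  weak bisimulation, which therefore factors through $R$.
\end{proof}

\section{Conclusion}

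The three criteria describe one computation of the saturation: add the unit,
square repeatedly, and take the limit. Reading them in this way removes the
comparison of powers with squares, the separate appeals to monotonicity and
the calculus of free monads from the original induction. Applying the result
to the given bialgebra, rather than to the final one, removes the diagram
chase and the transport step. What remains is
Proposition~\ref{prop:key} and two uses of invariance.

\appendix

\section{The need for invariance}\label{app:inv}

This appendix justifies the last sentence of Remark~\ref{rem:inv}. We first
show that the conclusion of the main theorem implies \eqref{eq:inv} in the
presence of well-behaved coproducts. We then give a monad with such
coproducts for which \eqref{eq:inv} fails.

\subsection{The theorem implies invariance}

\begin{proposition}\label{prop:nec}
  Suppose that $\C$ has binary coproducts and that cotupling in $\Kl(T)$ is
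  monotone. Every coalgebra $h:K\to TK$ is the operational model of a GSOS law
  that satisfies the three criteria and for which the conclusion of
  Theorem~\ref{thm:main} reads $h^\dagger=z^\dagger\circ h^{!}$.
\end{proposition}
\begin{proof}
  Let $\Sigma$ be the constant functor at $K$, so that $\Sigma^*X=K+X$, and
  let $\rho_X=T\mathrm{inl}\circ h$. Then
  $\lift f=[T\mathrm{inl}\circ h,\,T\mathrm{inr}\circ f]$. By monotonicity of
  cotupling, inequalities and suprema can be checked on each summand. This
  gives continuity.

  On $K$, both $\lift(\eta\vee f)$ and $\lift(f\diamond f)$ agree with
  $\lift f$. On $X$, the first is the join of the restrictions of $\eta$ and
  $\lift f$, and the second agrees with $\lift f\diamond\lift f$. Since
  $\eta$, $\lift f$ and $\lift f\diamond\lift f$ lie below $(\lift f)^*$,
  unitality and observability hold.

  The operational model is $(\id_K,h)$, the denotational model is
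  $(h^{!},z)$, and $\Sigma h^\dagger=\id_K$.
\end{proof}

\subsection{An enriched monad without invariance}

A \emph{marked semilattice} is a join-semilattice with least element $\bot$,
greatest element $\top$, no infinite strictly ascending chain, and a chosen
element $p\notin\{\bot,\top\}$. We consider two categories with these objects.
The morphisms of $\bS$ are the monotone maps preserving $\bot$. The morphisms
of $\D$ are the monotone maps preserving $\bot$, $p$ and $\top$. Put
$\C=\D^{\op}$.

\paragraph*{Products and coproducts}
The category $\D$ has componentwise binary products, so $\C$ has binary
coproducts. The chain $K=\{\bot<p<\top\}$ is initial in $\D$. The coproduct of
$X$ and $Y$ in $\D$ is the poset obtained by gluing them along $K$, so that
elements of $X\setminus K$ and $Y\setminus K$ are comparable only through $p$.
It has no infinite strictly ascending chain, and joins within $X$ or within
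$Y$ remain joins. For $x\in X\setminus K$ and $y\in Y\setminus K$, every
common upper bound lies above $p$. So $x\vee y$ is the larger of $x\vee p$ and
$y\vee p$ if one of these equals $p$, and is $\top$ otherwise. Thus $\C$ has
finite products.

\paragraph*{The monad}
Form $TX$ by adding to $X$ a new greatest element and a new chosen element,
the latter incomparable with every element of $X\setminus\{\bot\}$.
Restriction to $X$ is a bijection $\D(TX,Y)\cong\bS(X,Y)$, natural in $Y$.
Hence the identity-on-objects functor $\C\to\bS^{\op}$ has a right adjoint,
which makes $T$ a monad on $\C$ with $\Kl(T)\cong\bS^{\op}$.

Order the maps of $\bS$ pointwise. Finite joins are pointwise, so they are
preserved by precomposition in $\bS$; this is the required distributive law in
$\bS^{\op}$. Ascending chains of maps become constant at each point, so their
suprema exist and are preserved by composition on either side. Thus $T$ is
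$\cpov$-enriched. Cotupling in $\Kl(T)$ is pairing of maps, which is monotone.

\paragraph*{The final coalgebra}
A coalgebra on $X$ is a map $f:X\to X$ in $\bS$. A homomorphism from $(X,f)$
to $(Y,k)$ is a map $u:Y\to X$ in $\D$ with $u\circ k=f\circ u$. Let
\[
  Z=\{\bot\}\cup\{p_n,t_n\mid n\in\mathbb{N}\},
\]
with the order generated by $\bot<p_n<t_n$ and $t_{n+1}<t_n$. This is a marked
semilattice with $p=p_0$ and $\top=t_0$. Define $z(\bot)=\bot$,
$z(p_n)=p_{n+1}$ and $z(t_n)=t_{n+1}$. For any coalgebra $(X,f)$, the only
candidate for $f^{!}$ is the function $Z\to X$ given by
\[
  \bot\mapsto\bot,\qquad p_n\mapsto f^n(p),\qquad t_n\mapsto f^n(\top).
\]
It is monotone because $f$ is, so $z$ is final.

\paragraph*{Failure of invariance}
Since $z^*(p_0)\ge p_0\vee p_1=\top$, the function $z^\dagger$ sends $p_1$ to
$\top$. Let $h$ be the identity function on $K$. Then $h^*=h$, so $h^\dagger$
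sends $p_1$ to $p$. The composite $z^\dagger\circ h^{!}$ in $\C$ is the
function that applies $z^\dagger$ first and $h^{!}$ second, and it sends $p_1$
to $\top$. Hence $h^\dagger\ne z^\dagger\circ h^{!}$. By
Proposition~\ref{prop:nec}, there is a GSOS law over this $\cpov$-enriched
monad that satisfies all three criteria and violates the conclusion of
Theorem~\ref{thm:main}.

\end{document}
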